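\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx,float,enumitem,cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\setlist{leftmargin=*,itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Second-Order Gaussian Distortion Image\\ from One Cell and Two Looks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One message describes a Gaussian source to two decoders, one of which also holds a noisy copy of the source. Cao's reconstruction-constrained image theorem gives the second-order limit of the probability that both decoders meet their distortion targets. We give a simpler proof of the whole theorem. The converse reduces to a volume bound for a single cell. Two likelihood ratios determine the mutual information of a large cell over an interval of signal-to-noise ratios, and hence its estimation error. A second independent look at the source then shows that the posterior mean is almost affine in the noise. No reconstruction repair, sampled description, or posterior covariance estimate is needed. The construction uses spherical codebooks and nearest-neighbor decoding. Beyond elementary probability, we quote only the Gaussian Poincar\'e inequality and the I--MMSE relation.
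\end{abstract}

\section{Introduction}
In the Heegard--Berger problem~\cite{heegard}, an encoder sends one message without knowing whether the receiver has side information. Each value of the message corresponds to a cell of source vectors. The uninformed decoder needs this cell to fit in a ball. The informed decoder needs to locate the source within the cell from a noisy observation. A good code therefore needs cells that are large and still easy to resolve.

For a Gaussian source, Cao~\cite[Theorem~19]{cao} found the optimal success probability when the message budget is within order $\sqrt n$ of the first-order rate. The encoder divides its spare budget between two noise fluctuations, and it must do so before the noise is drawn. The hard part is to show that an arbitrary cell cannot do better.

The existing converse regularizes the posterior law of the source. It repairs the decoder with a list of candidates, selects from the list using a quantized sample of the source, and proves that the posterior covariance is nearly scalar. The sample costs much more than $\sqrt n$ nats, so that cost must then be canceled between two likelihood bounds.

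We show that these steps can be omitted. Two likelihood bounds already determine the minimum mean-square error (MMSE) of a large cell at higher signal-to-noise ratios. Its values at two such ratios contain all the regularity that the converse needs.

\subsection{Contributions}
\begin{enumerate}
\item We reduce the converse to a statement about one set and one estimator, Theorem~\ref{thm:cell}. It involves neither messages nor the source distribution.
\item We prove that statement by comparing estimation from one look with estimation from two looks. The comparison linearizes the posterior mean and identifies the limiting covariance.
\item We attain the bound, with logarithmic overhead, by a direct union bound for spherical codebooks.
\end{enumerate}
The image theorem is Cao's, and the contribution here is its proof. No lemma of~\cite{cao} is assumed. The other results of that paper are outside our scope.

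\subsection{Relation to existing methods}
The only earlier proof known to us is~\cite[App.~B]{cao}. According to the account given there, its posterior regularization comes from the Gaussian Wyner--Ziv converse of Xu and Zhou~\cite{xuzhou}. We keep several ideas from that proof: a weak additional Gaussian observation, Gaussian references centered at the reconstructions, a pair of likelihood bounds, and the Poincar\'e inequality for the centered likelihood. The division of the source by energy and the choice of shell radii in our construction also follow~\cite{cao}. Tan~\cite{tan} regularizes a related broadcast problem by entropy dissipation and functional representation, neither of which is used here.

Polyanskiy and Verd\'u~\cite{pv} and Fong and Tan~\cite{fongtan} use the Poincar\'e inequality to turn a maximal-error guarantee into a mutual information bound with an $O(\sqrt n)$ remainder. Lemma~\ref{lem:mmse} applies their idea in both directions and over an interval of signal-to-noise ratios. Recovering the MMSE of a code from its mutual information is familiar from Bustin and Shamai~\cite{bustin}. Independent copies appear in the doubling argument of Geng and Nair~\cite{gengnair} and in the two-look analysis of Reeves and Pfister~\cite{reeves}, though we have not seen them used as in Lemma~\ref{lem:twolook}. Spherical codebooks and cap estimates go back to Shannon~\cite{shannon} and Sakrison~\cite{sakrison}.

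\subsection{Organization}
Section~\ref{sec:model} states the theorem. Section~\ref{sec:cell} proves the single-cell bound, and Section~\ref{sec:tight} deduces the converse and gives the construction. The appendix contains three routine calculations. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[H]
\centering\small
\caption{Steps of the earlier proof and their replacements.}\label{tab:compare}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule In \cite[App.~B]{cao} & Here \\
\midrule
Coordinate clipping, random permutation, quantized sample, and cancellation of its cost & Not needed. \\
Decoder repair by reverse H\"older, a candidate list, and sampling without replacement & A gradient bound and a difference quotient, Lemma~\ref{lem:mmse}. \\
Derivative of the MMSE, posterior covariance bound, and transfer of moments by relative entropy & Pythagoras' theorem and the tower property, Lemma~\ref{lem:twolook}. \\
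Local chi-square estimates and conditional Poisson matching & The density of one angle and a union bound, Section~\ref{sec:direct}. \\
\bottomrule
\end{tabularx}
\end{table}

\section{The Gaussian Image Experiment}\label{sec:model}
\subsection{Operational conventions}
Information is measured in nats, and vectors lie in $\R^n$. We write $\phi_\sigma$ for the density of $\cN(0,\sigma I_n)$, $|C|$ for Lebesgue volume, and $\Phi_\Sigma$ for the distribution function of a bivariate $\cN(0,\Sigma)$ vector. Throughout, $Z\sim\cN(0,qI_n)$ is independent of the source.

Two published results are used. The Gaussian Poincar\'e inequality~\cite[Theorem~3.20]{blm} states that every continuously differentiable $\varphi$ satisfies
\begin{equation}
 \Var\varphi(Z)\le q\,\E\|\nabla\varphi(Z)\|^2.\label{eq:poincare}
\end{equation}
The I--MMSE relation~\cite[Theorem~2]{gsv} states that, if $\E\|X\|^2<\infty$ and $G\sim\cN(0,I_n)$ is independent of $X$, then
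\begin{equation}
 \frac{d}{d\gamma}I(X;\sqrt\gamma X+G)
 =\frac12\,\E\bigl\|X-\E[X\mid\sqrt\gamma X+G]\bigr\|^2,\qquad \gamma>0.\label{eq:immse}
\end{equation}
The right side is nonincreasing in the signal-to-noise ratio $\gamma$, since a weaker observation can be simulated from a stronger one. By sufficiency, Gaussian observations with independent noises are equivalent to one observation whose ratio is the sum of theirs.

\subsection{The image theorem}
Let $X\sim\cN(0,pI_n)$ and $Y=X+Z$. A \emph{labelled image} of size $M$ is a measurable partition of $\R^n$ into at most $M$ cells, with a center $u_i\in\R^n$ and a measurable map $v_i:\R^n\to\R^n$ for each cell $i$. It succeeds if the cell $i$ containing $X$ satisfies
\[
 \|X-u_i\|^2\le na\qquad\text{and}\qquad\|X-v_i(Y)\|^2\le nb.
\]
Let $\mathcal I_n(M;a,b)$ be the supremum of the success probability over these images. Fix $p,q>0$ and
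\begin{equation}
 0<a<p,\qquad 0<b<\frac{aq}{a+q},\label{eq:regime}
\end{equation}
and put
\[
 R=\frac12\log\frac{pq}{b(a+q)},\qquad
 \rho=\frac a{a+q},\qquad \beta=\frac bq,\qquad \tau=\frac b{1-\beta}.
\]
Then $0<\beta<\rho<1$, $\beta=\tau/(\tau+q)$, and $0<\tau<a$. The source score
\[
 A_n(x)=\frac{\|x\|^2-np}{2p\sqrt n}
\]
satisfies $A_n(X)\Rightarrow A\sim\cN(0,1/2)$. Define
\begin{gather*}
 \Sigma=\begin{pmatrix}
 (\rho-\beta)\bigl(1-(\rho-\beta)/2\bigr)&-\beta(\rho-\beta)/2\\
 -\beta(\rho-\beta)/2&\beta(1-\beta/2)
 \end{pmatrix},\\
 h(s)=\sup_{t\in\R}\Phi_\Sigma(s-t,t),\qquad F(L)=\E\,h(L-A).
\end{gather*}

\begin{theorem}[Gaussian reconstruction-constrained image {\cite[Theorem~19]{cao}}]\label{thm:main}
Assume \eqref{eq:regime} and fix $L\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $\log M_n=nR+\sqrt nL+o(\sqrt n)$, then $\mathcal I_n(M_n;a,b)\to F(L)$.
\item The function $F$ is continuous and strictly increasing, with limits $0$ and $1$.
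\item For each fixed cutoff $T>0$, there are images with $\log M\le nR+\sqrt nL+O(\log n)$ whose success probability is at least $\E[\one\{|A|\le T\}h(L-A)]-o(1)$. If $T$ grows slowly enough with $n$, the overhead is $o(\sqrt n)$ and the success probability tends to $F(L)$.
\end{enumerate}
\end{theorem}

\subsection{Intuitive proof outline and key insights}
Take $X$ uniform on a large cell and consider its information density with the observation. On success, the coarse distortion bounds this density from above. The fine distortion and the volume of the cell bound it from below. These two bounds become the two thresholds in $\Phi_\Sigma$ once we know how the density fluctuates with $Z$.

The gradient of the density in $Z$ is $(X-m)/q$, where $m$ is the posterior mean. It therefore suffices to show that $m$ is almost affine in $Z$ with slope $\beta$. We add a weak extra observation, which brings the MMSE down to about $nb$ even though the decoder may fail with constant probability.

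Now take a second look $Y'$ at the source. The MMSE formula shows that updating $m$ linearly with $Y'$ is almost optimal. The same holds with the two looks exchanged, and two almost optimal estimators must almost agree. Thus $m-\beta Z$ barely changes when $Z$ is resampled, as required.

\subsection{The profile and two noise scores}
The next two lemmas are proved in the appendix. The first gives Theorem~\ref{thm:main}(ii).

\begin{lemma}[Regularity of the profile]\label{lem:profile}
The functions $h$ and $F$ are Lipschitz and strictly increasing, with limits $0$ and $1$. The supremum defining $h(s)$ is attained, and the maximizers are bounded when $s$ is bounded.
\end{lemma}

For $\sigma>0$ and $w\in\R^n$, define the centered noise score
\begin{equation}
 N_\sigma(w)=\frac1{(\sigma+q)\sqrt n}
 \left[\frac{\sigma}{2q}\bigl(\|Z\|^2-nq\bigr)-\ip wZ\right].\label{eq:score}
\end{equation}
Expanding $\|w+Z\|^2$ gives
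\begin{equation}
 \frac{\|Z\|^2-nq}{2q}-\frac{\|w+Z\|^2-n(\sigma+q)}{2(\sigma+q)}
 =\sqrt nN_\sigma(w)+\frac{n\sigma-\|w\|^2}{2(\sigma+q)}.\label{eq:square}
\end{equation}
If $\|w\|^2\le n\sigma$, then $\E N_\sigma(w)^2\le(\sigma^2/2+q\sigma)/(\sigma+q)^2<1$. For fixed vectors $w,r$, let
\[
 \omega_n(w,r)=\sup_{z_1,z_2}
 \bigl|\Pr\{N_a(w)-N_\tau(r)\le z_1,\ N_\tau(r)\le z_2\}-\Phi_\Sigma(z_1,z_2)\bigr|.
\]

\begin{lemma}[Joint Gaussian limit]\label{lem:clt}
If $n^{-1}\bigl(\|w_n\|^2,\ip{w_n}{r_n},\|r_n\|^2\bigr)\to(a,\tau,\tau)$, then $\omega_n(w_n,r_n)\to0$. If the vectors are random and the moments converge in probability, then $\E\,\omega_n(w_n,r_n)\to0$.
\end{lemma}

\section{Large Cells and Two-Look Linearization}\label{sec:cell}
\begin{theorem}[Single-cell volume bound]\label{thm:cell}
Fix $s\in\R$ and $\delta>0$. Suppose that for infinitely many $n$ there are a measurable set $C\subseteq\{x:\|x\|^2\le na\}$ and a measurable map $v:\R^n\to\R^n$ such that
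\begin{gather}
 \log|C|\ge\frac n2\log\frac{2\pi e\,b(a+q)}q-\sqrt n\,s,\label{eq:volume}\\
 \Pr\{\|x-v(x+Z)\|^2\le nb\}\ge\delta\qquad\text{for every }x\in C.\label{eq:everyx}
\end{gather}
Then $\delta\le h(s)$.
\end{theorem}

In this section, limits are taken along these blocklengths, and constants depend only on $a,b,q,s,\delta$. Let $X$ be uniform on $C$, and let $G\sim\cN(0,I_n)$ be independent of $(X,Z)$. For $0\le\nu\le2+1/q$, set
\[
 Y=X+Z,\qquad W=\sqrt\nu X+G,\qquad V=v(Y),\qquad \cE=\{\|X-V\|^2\le nb\}.
\]
Let $f$ be the density of $(Y,W)$. Define the information density and its normalization by
\[
 \imath=\log\frac{\phi_q(Z)\phi_1(G)}{f(Y,W)},\qquad
 j=\frac{\imath-n\psi(\nu)}{\sqrt n},\qquad
 \psi(\nu)=\frac12\log\frac{(a+q)(1+\nu b)}q.
\]
Since $C$ is bounded, $\imath$ is integrable and is smooth in $Z$. The normalized energy deficit is
\[
 D=\frac{na-\|X\|^2}{2(a+q)\sqrt n}\ge0.
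\]

\subsection{Two likelihood bounds}
\begin{lemma}[Information density on success]\label{lem:sandwich}
There is a random variable $\zeta\ge0$ with $\E\zeta\le\sqrt{\nu b}+2/\sqrt n$ such that
\begin{equation}
 -s-\zeta\ \le\ j\ \le\ -N_a(X)-D+\zeta\qquad\text{on }\cE.\label{eq:sandwich}
\end{equation}
\end{lemma}
\begin{proof}
Put $\kappa=\phi_{1+\nu b}(W-\sqrt\nu V)$ and
\[
 \ell_1=\log\frac{\phi_{a+q}(Y)\,\kappa}{f(Y,W)},\qquad
 \ell_2=\log\frac{\phi_b(X-V)\phi_1(G)/\kappa}{e^{\imath}/|C|}.
\]
The numerator in $\ell_1$ is a probability density evaluated at $(Y,W)$. The denominator in $\ell_2$ is the posterior density of $X$ given $(Y,W)$. Its numerator is the posterior density that the prior $\cN(V,bI_n)$ would give after observing $W$. Hence $\E e^{\ell_k}\le1$, and so $\E\ell_k^+\le1$, for $k=1,2$. With $\Delta=\log(\phi_1(G)/\kappa)$, the definitions give
\begin{equation}
 \imath=\log\frac{\phi_q(Z)}{\phi_{a+q}(Y)}+\Delta+\ell_1
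       =\log|C|+\log\phi_b(X-V)+\Delta-\ell_2.\label{eq:twoforms}
\end{equation}
Let $g=nb-\|X-V\|^2$. By \eqref{eq:square}, \eqref{eq:volume}, and $W-\sqrt\nu V=\sqrt\nu(X-V)+G$, respectively,
\begin{align*}
 \log\frac{\phi_q(Z)}{\phi_{a+q}(Y)}&=\frac n2\log\frac{a+q}q-\sqrt n\,\bigl(N_a(X)+D\bigr),\\
 \log|C|+\log\phi_b(X-V)&\ge\frac n2\log\frac{a+q}q-\sqrt n\,s+\frac g{2b},\\
 \Delta&=\frac n2\log(1+\nu b)-\frac{\nu g}{2(1+\nu b)}+\xi,
\end{align*}
where
\[
 \xi=\frac{2\sqrt\nu\,\ip{X-V}G-\nu b\,(\|G\|^2-n)}{2(1+\nu b)}.
\]
On $\cE$ we have $g\ge0$ and
\[
 \E[\xi^2\mid X,Z]=\frac{\nu\|X-V\|^2+n\nu^2b^2/2}{(1+\nu b)^2}\le n\nu b.
\]
The coefficient of $g$ is nonpositive in the first expression of \eqref{eq:twoforms}. It is positive in the second, because $\nu/(1+\nu b)<1/b$. Dropping $g$ from both proves \eqref{eq:sandwich} with $\zeta=(|\xi|\one_{\cE}+\ell_1^++\ell_2^+)/\sqrt n$.
\end{proof}

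\subsection{The estimation error of a large cell}
Write $m=\E[X\mid Y,W]$, $\mmse(\nu)=\E\|X-m\|^2$, and $\bar j=\E[j\mid X,G]$. Differentiating the Gaussian mixture $f$ gives $\nabla_y\log f(Y,W)=(m-Y)/q$. Therefore, with $(X,G)$ held fixed,
\begin{equation}
 \nabla_Z\,\imath=\frac{X-m}q.\label{eq:gradient}
\end{equation}

\begin{lemma}[Energy and MMSE]\label{lem:mmse}
We have $\E D=O(1)$ and, uniformly for $n^{-1/4}\le\nu\le1+1/q$,
\begin{equation}
 \mmse(\nu)=\frac{nb}{1+\nu b}+O(n^{3/4}).\label{eq:mmse}
\end{equation}
\end{lemma}
\begin{proof}
Both $X$ and $m$ have norm at most $\sqrt{na}$. Thus \eqref{eq:poincare} and \eqref{eq:gradient} give $\E(j-\bar j)^2\le4a/q$. By \eqref{eq:everyx}, $\Pr(\cE\mid X,G)\ge\delta$. Since $\bar j$ and $D$ are functions of $(X,G)$, Lemma~\ref{lem:sandwich} yields
\begin{align*}
 \delta\,\E|\bar j|&\le\E[\one_{\cE}|\bar j|]
   \le\E|j-\bar j|+|s|+\E|N_a(X)|+\E\zeta=O(1),\\
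 \delta\,\E D&\le\E[\one_{\cE}D]\le|s|+\E|N_a(X)|+2\E\zeta=O(1).
\end{align*}
The first line shows that the mutual information $I(\nu)=I(X;Y,W)=\E\imath$ satisfies
\[
 I(\nu)=n\psi(\nu)+O(\sqrt n)\qquad\text{uniformly for }0\le\nu\le2+1/q.
\]
The pair $(Y,W)$ has signal-to-noise ratio $1/q+\nu$. By \eqref{eq:immse}, $I$ is concave with derivative $\mmse(\nu)/2$. For $\theta=n^{-1/4}$ it follows that
\[
 \frac{I(\nu+\theta)-I(\nu)}\theta\le\frac{\mmse(\nu)}2\le\frac{I(\nu)-I(\nu-\theta)}\theta.
\]
Both quotients equal $n\psi'(\nu)+O(n\theta+\sqrt n/\theta)$, which proves \eqref{eq:mmse}.
\end{proof}

\subsection{A second look}
From now on, fix $\nu=n^{-1/4}$. Define two functions of $(X,G)$:
\[
 \bar m=\E[m\mid X,G],\qquad r=\frac{X-\bar m}{1-\beta}.
\]

\begin{lemma}[Linearization of the posterior mean]\label{lem:twolook}
We have
\begin{equation}
 \E\|m-\bar m-\beta Z\|^2=o(n),\label{eq:linear}
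\end{equation}
and $n^{-1}\bigl(\|X\|^2,\ip Xr,\|r\|^2\bigr)\to(a,\tau,\tau)$ in probability.
\end{lemma}
\begin{proof}
Let $Y'=X+Z'$, where $Z'$ is a copy of $Z$ independent of $(X,Z,G)$, and let $m'=\E[X\mid Y',W]$. Consider the estimators
\[
 \widehat X=\frac{m+\beta Y'}{1+\beta},\qquad \widehat X'=\frac{m'+\beta Y}{1+\beta}.
\]
By \eqref{eq:mmse} and $\beta q=b$, each has mean-square error
\[
 \frac{\mmse(\nu)+n\beta^2q}{(1+\beta)^2}=\frac{nb}{1+\beta}+o(n).
\]
The optimal estimator $\E[X\mid Y,Y',W]$ has error $\mmse(\nu+1/q)$, which is also $nb/(1+\beta)+o(n)$. By Pythagoras' theorem, both $\widehat X$ and $\widehat X'$ are within mean-square distance $o(n)$ of it. Hence
\[
 \E\|(m-\beta Z)-(m'-\beta Z')\|^2=(1+\beta)^2\,\E\|\widehat X-\widehat X'\|^2=o(n).
\]
Given $(X,G)$, the vectors $m-\beta Z$ and $m'-\beta Z'$ are independent and identically distributed with mean $\bar m$. The left side is therefore twice the left side of \eqref{eq:linear}.

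For the moments, write $\simeq$ for equality up to a term whose expected absolute value is $o(n)$. Conditional expectation preserves this relation. The vectors $X$ and $\bar m$ are independent of $Z$ and have norm at most $\sqrt{na}$. Thus $\ip XZ\simeq\ip{\bar m}Z\simeq0$, while $\|Z\|^2\simeq nq$. By \eqref{eq:linear} and Cauchy--Schwarz,
\begin{equation}
 \ip mY\simeq\ip X{\bar m}+nb,\qquad
 \ip Xm\simeq\ip X{\bar m},\qquad
 \|m\|^2\simeq\|\bar m\|^2+n\beta b.\label{eq:three}
\end{equation}
Lemma~\ref{lem:mmse} gives $\|X\|^2\simeq na$, so $\ip XY\simeq na$. Conditioning on $(Y,W)$ turns this into $\ip mY\simeq na$. By \eqref{eq:three},
\[
 \ip Xm\simeq\ip X{\bar m}\simeq n(a-b).
\]
Conditioning on $(Y,W)$ again gives $\|m\|^2\simeq n(a-b)$, and so $\|\bar m\|^2\simeq n(a-b-\beta b)$. Consequently $\ip X{X-\bar m}\simeq nb$ and $\|X-\bar m\|^2\simeq nb(1-\beta)$. Since $\tau=b/(1-\beta)$, these are the stated limits.
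\end{proof}

\subsection{Gaussian evaluation}
\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Hold $(X,G)$ fixed. By \eqref{eq:score}, \eqref{eq:gradient}, and $\tau+q=q/(1-\beta)$,
\[
 \nabla_Z\bigl[\imath+\sqrt nN_\tau(r)\bigr]
 =\frac{X-m}q+\frac{\beta Z-(1-\beta)r}q=\frac{\bar m+\beta Z-m}q.
\]
The score $N_\tau(r)$ has conditional mean zero. Thus \eqref{eq:poincare} and \eqref{eq:linear} give
\[
 \E\bigl(j-\bar j+N_\tau(r)\bigr)^2\le\frac1{nq}\,\E\|m-\bar m-\beta Z\|^2\to0.
\]
Also $\E\zeta\to0$, because $\nu\to0$. Put $t=s+\bar j$ and fix $\eta>0$. Substituting in \eqref{eq:sandwich} and dropping $D$ shows that, outside an event of probability $o(1)$, the event $\cE$ implies
\[
 N_a(X)-N_\tau(r)\le s-t+\eta,\qquad N_\tau(r)\le t+\eta.
\]
The triple $(X,r,t)$ is a function of $(X,G)$ and so is independent of $Z$. Conditioning on it gives
\[
 \delta\le\Pr(\cE)\le h(s+2\eta)+\E\,\omega_n(X,r)+o(1).
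\]
The middle term vanishes by Lemmas~\ref{lem:clt} and~\ref{lem:twolook}. Let $n\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\section{Tight Second-Order Image and Rate Bounds}\label{sec:tight}
In this section $X\sim\cN(0,pI_n)$ again.

\subsection{Converse for arbitrary images}
Take any images of sizes $M_n$ as in Theorem~\ref{thm:main}(i), and let $P_n(x)$ be the success probability given $X=x$. We claim that
\begin{equation}
 \Pr\{A_n(X)\ge\alpha,\ P_n(X)\ge\delta\}\to0
 \qquad\text{whenever }\delta>h(L-\alpha).\label{eq:claim}
\end{equation}
Otherwise this probability exceeds some $\gamma>0$ for infinitely many $n$. Some cell $i$ then meets the set in \eqref{eq:claim} in a subset $C$ of probability at least $\gamma/M_n$. On $C$,
\[
 \phi_p(x)=(2\pi ep)^{-n/2}e^{-\sqrt nA_n(x)}\le(2\pi ep)^{-n/2}e^{-\sqrt n\alpha},
\]
so that
\[
 \log|C|\ge\frac n2\log\frac{2\pi e\,b(a+q)}q-\sqrt n\,\bigl(L-\alpha+o(1)\bigr).
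\]
Every $x\in C$ has $P_n(x)>0$ and hence $\|x-u_i\|^2\le na$. Theorem~\ref{thm:cell} applies to $C-u_i$ and $v(y)=v_i(y+u_i)-u_i$. It gives $\delta\le h(L-\alpha+\eta)$ for every $\eta>0$, contradicting the continuity of $h$.

For any grid $\alpha_0<\dots<\alpha_k$, it follows from \eqref{eq:claim} that
\[
 \limsup_n\E P_n(X)\le\Pr\{A\notin[\alpha_0,\alpha_k)\}
 +\sum_{l<k}h(L-\alpha_l)\Pr\{\alpha_l\le A<\alpha_{l+1}\}.
\]
Refining and extending the grid proves $\limsup_n\mathcal I_n(M_n;a,b)\le F(L)$.

\subsection{A spherical construction}\label{sec:direct}
Write $\cS(\lambda)=\{x:n\lambda-1\le\|x\|^2\le n\lambda\}$. The following estimates are proved in the appendix.

\begin{lemma}[Caps and shells]\label{lem:sphere}
Let $U$ be uniform on a sphere centered at the origin of $\R^n$, $n\ge3$.
\begin{enumerate}[label=(\alph*)]
\item For $y\ne0$ and $d>0$, $\Pr\{\|y-U\|\le d\}\le n(d/\|y\|)^{n-3}$.
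\item Let $(\lambda,\mu)$ range over a compact subset of $\{0<\lambda<\mu\}$, and let the radius be $\sqrt{n(\mu-\lambda)}$. For all large $n$ and all $x\in\cS(\mu)$,
\[
 n^{-2}(\lambda/\mu)^{n/2}\le\Pr\{x-U\in\cS(\lambda)\}\le1/2.
\]
\end{enumerate}
\end{lemma}

Fix $L$ and $T$. Cover $\{x:|A_n(x)|\le T\}$ by $O(\sqrt n)$ shells $\cS(p')$, where $p'=p+2p\alpha/\sqrt n$ and $|\alpha|\le T$. Each shell receives its own messages, and each source vector is assigned to the first shell containing it. All estimates below are uniform over the shells.

\emph{Codebook.} For one shell, put $s=L-\alpha$ and let $t$ attain $h(s)$. By Lemma~\ref{lem:profile}, $t$ is bounded. Set
\[
 \tau'=\tau-\frac{2\tau t}{(1-\beta)\sqrt n},\qquad
 K=\left\lceil\Bigl(\frac{a+q}{\tau'+q}\Bigr)^{n/2}e^{-\sqrt n(s-t)}\right\rceil,\qquad
 M'=\left\lceil\frac{n^5}K\Bigl(\frac{p'}{\tau'}\Bigr)^{n/2}\right\rceil.
\]
Both $K$ and $M'$ are exponentially large. A first-order Taylor expansion in $p'$ and $\tau'$ gives
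\[
 \frac n2\log\frac{p'(\tau'+q)}{\tau'(a+q)}=nR+\sqrt n\,(\alpha+t)+O(1).
\]
Hence $\log M'=nR+\sqrt nL+O(\log n)$, and the same bound holds for the messages of all shells together. Draw $M'$ centers $u_i$ uniformly on the sphere of radius $\sqrt{n(p'-a)}$. For each center, draw $K$ satellites $c_{ik}$ uniformly on the sphere of radius $\sqrt{n(a-\tau')}$. All draws are independent.

\emph{Encoding.} Given $x\in\cS(p')$, the encoder finds the lexicographically first pair $(i,k)$ with
\[
 w=x-u_i\in\cS(a),\qquad r=w-c_{ik}\in\cS(\tau'),
\]
and sends only $i$. The coarse distortion constraint then holds. If no pair exists, or if $x$ lies in no shell, a default message is sent.

Put $\gamma=n^{-2}(\tau'/a)^{n/2}$. For large $n$ we have $K\gamma\le1$, since $\tau(a+q)/(a(\tau+q))=\beta/\rho<1$. By Lemma~\ref{lem:sphere}(b), a given $i$ belongs to a suitable pair with probability at least
\[
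 n^{-2}(a/p')^{n/2}\bigl[1-(1-\gamma)^K\bigr]
 \ge\tfrac12n^{-4}K(\tau'/p')^{n/2}\ge\frac n{2M'}.
\]
Encoding therefore fails with probability at most $e^{-n/2}$.

\emph{Decoding.} The informed decoder finds the satellite $\hat c$ of $u_i$ nearest to $y-u_i$ and outputs
\[
 v_i(y)=u_i+\hat c+\beta\,(y-u_i-\hat c).
\]
Condition on $x$, the selected pair $(i,k)$, and the vectors $u_i,c_{ik}$. Every other satellite of $u_i$ is either uniform or uniform conditioned on having been rejected. By Lemma~\ref{lem:sphere}(b), its law is at most twice the uniform law. The point $y-u_i=w+Z$ is at distance $\|r+Z\|$ from $c_{ik}$. By Lemma~\ref{lem:sphere}(a), the probability given $Z$ that $\hat c\ne c_{ik}$ is at most
\begin{equation}
 2Kn\left(\frac{\|r+Z\|}{\|w+Z\|}\right)^{n-3}
 =\exp\Bigl\{\sqrt n\,\bigl[N_a(w)-N_\tau(r)-(s-t)+o_P(1)\bigr]\Bigr\}.\label{eq:union}
\end{equation}
To obtain the equality, expand the logarithms of $\|w+Z\|^2=n(a+q)+O_P(\sqrt n)$ and $\|r+Z\|^2=n(\tau'+q)+O_P(\sqrt n)$ to first order. Then apply \eqref{eq:square} with $\sigma=a$ and $\sigma=\tau'$, and use $N_{\tau'}(r)=N_\tau(r)+o_P(1)$. These error terms are uniform in the selected $w,r$.

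If $\hat c=c_{ik}$, then $x-v_i(Y)=(1-\beta)r-\beta Z$. Since $\|r\|^2\le n\tau'$,
\begin{align}
 \|x-v_i(Y)\|^2&=nb+(1-\beta)^2\bigl(\|r\|^2-n\tau\bigr)+2b\sqrt nN_\tau(r)\nonumber\\
 &\le nb+2b\sqrt n\,\bigl(N_\tau(r)-t\bigr).\label{eq:distortion}
\end{align}

\emph{Success probability.} The relation $\|w-r\|^2=n(a-\tau')$ gives $\ip wr=n\tau'+O(1)$, so Lemma~\ref{lem:clt} applies uniformly. By \eqref{eq:union} and \eqref{eq:distortion}, the success probability at $x$, averaged over the codebook, is at least $\Phi_\Sigma(s-t-\eta,t)-o(1)$ for every fixed $\eta>0$. As $\Phi_\Sigma$ and $h$ are Lipschitz, it is at least $h(L-A_n(x))-o(1)$. Average over $X$ and fix a codebook that does as well as the average. This proves the first assertion of Theorem~\ref{thm:main}(iii).

For the second assertion, choose increasing integers $n_T$, $T=1,2,\dots$, beyond which the overhead is at most $\sqrt n/T$ and the $o(1)$ loss is at most $1/T$. At blocklength $n$, use the largest $T$ with $n_T\le n$. The success probability is then at least $F(L)-o(1)$, and the converse gives equality in the limit.

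Finally, let $M_n$ be as in part~(i). The images just built for $L-\eta$ have at most $M_n$ cells for large $n$. Thus $\liminf_n\mathcal I_n(M_n;a,b)\ge F(L-\eta)$, and letting $\eta\downarrow0$ completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Gaussian Heegard--Berger coding}
Let $M^*(n,\varepsilon)$ be the fewest messages with which both decoders meet their targets with joint probability at least $1-\varepsilon$.

\begin{corollary}[Second-order rate {\cite[Corollary~23]{cao}}]
Under \eqref{eq:regime}, for $0<\varepsilon<1$,
\[
 \log M^*(n,\varepsilon)=nR+\sqrt n\,F^{-1}(1-\varepsilon)+o(\sqrt n).
\]
\end{corollary}
\begin{proof}
Codes and labelled images are the same objects. By Theorem~\ref{thm:main}, the optimal success probability is eventually above $1-\varepsilon$ at each fixed $L>F^{-1}(1-\varepsilon)$, and eventually below it at each fixed $L<F^{-1}(1-\varepsilon)$.
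\end{proof}

\section{Discussion and Conclusion}
The converse uses the source law only to convert probability into volume. After that step, the additional observation has two roles. At positive strengths it reveals the MMSE of the cell, and at strength $n^{-1/4}$ it is weak enough to leave the second-order thresholds unchanged.

The second look shows where the two-threshold form of the answer comes from. Every large cell that can be resolved supplies a vector $r$ and a threshold $t$, both independent of the decoder's noise. They have the same roles as the refinement residual and the shell allocation in the construction. The argument identifies the second-order term but does not give a third-order term.

\appendices
\section{Profile, Score, and Sphere Estimates}
\begin{proof}[Proof of Lemma~\ref{lem:profile}]
The matrix $\Sigma$ has positive diagonal and determinant $\beta(\rho-\beta)(1-\rho/2)>0$. Hence $\Phi_\Sigma$ is Lipschitz and strictly increasing in each argument, and $h$ is Lipschitz. For bounded $s$, $\Phi_\Sigma(s-t,t)\to0$ uniformly as $|t|\to\infty$, while $\Phi_\Sigma(s,0)$ stays away from zero. So maximizers exist and are bounded. Evaluating at a maximizer shows that $h$ is strictly increasing. For $(\Gamma_1,\Gamma_2)\sim\cN(0,\Sigma)$,
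\[
 \Phi_\Sigma(s/2,s/2)\le h(s)\le\Pr\{\Gamma_1+\Gamma_2\le s\},
\]
which gives the limits. Averaging over $A$ transfers these properties to $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Rotate so that $w_n$ and $r_n$ are supported on the first two coordinates. Then $\ip{w_n}Z$ and $\ip{r_n}Z$ are jointly Gaussian functions of $Z_1,Z_2$. Removing those two coordinates changes $(\|Z\|^2-nq)/\sqrt n$ by $o_P(1)$. What remains is independent of them and converges to $\cN(0,2q^2)$. By \eqref{eq:score}, the pair $(N_a(w_n),N_\tau(r_n))$ converges to a centered Gaussian vector with covariance
\[
 \begin{pmatrix}\rho-\rho^2/2&\beta-\rho\beta/2\\ \beta-\rho\beta/2&\beta-\beta^2/2\end{pmatrix}.
\]
Subtracting the second coordinate from the first gives $\Sigma$. Convergence to a continuous distribution function is uniform, so $\omega_n\to0$.

This holds along every subsequence of blocklengths and every admissible choice of vectors. Hence $\omega_n(w,r)$ is uniformly small once $n$ is large and the three moments are close to their limits. Since $\omega_n\le1$, the random case follows.
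\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
The cosine $\chi$ of the angle between $U$ and a fixed nonzero vector has density $k_n(1-\chi^2)^{(n-3)/2}$ on $[-1,1]$. Comparing $1-\chi^2$ with $1$ and with $1-|\chi|$ gives $1/2\le k_n\le n$.

Part (a) is trivial if $d\ge\|y\|$. Otherwise the event forces $\chi>0$ and $1-\chi^2\le d^2/\|y\|^2$. On this range, which has length at most one, the density is at most $n(d/\|y\|)^{n-3}$.

For part (b), the law of cosines gives
\[
 \chi=\frac{\|x\|^2+n(\mu-\lambda)-\|x-U\|^2}{2\|x\|\sqrt{n(\mu-\lambda)}}.
\]
Thus $x-U\in\cS(\lambda)$ exactly when $\chi$ lies in an interval of length of order $1/n$, all of whose points equal $\sqrt{1-\lambda/\mu}+O(1/n)$. These points are positive, so the probability is at most $1/2$. On the interval $1-\chi^2=\lambda/\mu+O(1/n)$, so the density is at least a constant times $(\lambda/\mu)^{n/2}$. This gives the lower bound for large $n$.
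\end{proof}

\begin{thebibliography}{99}

\bibitem{heegard}
C.~Heegard and T.~Berger, ``Rate distortion when side information may be absent,'' \emph{IEEE Transactions on Information Theory}, vol.~31, no.~6, pp.~727--734, 1985.

\bibitem{cao}
D.~Cao, ``Second-order image characterization with distortion and secrecy,'' arXiv:2610.09472, 2026.

\bibitem{xuzhou}
J.~Xu and L.~Zhou, ``Exact second-order asymptotics for the Gaussian Wyner--Ziv problem,'' working paper, version~12, 2026, as cited in~\cite{cao}.

\bibitem{tan}
V.~Y.~F.~Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583, 2026.

\bibitem{pv}
Y.~Polyanskiy and S.~Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Transactions on Information Theory}, vol.~60, no.~1, 2014. arXiv:1309.0141.

\bibitem{fongtan}
S.~L.~Fong and V.~Y.~F.~Tan, ``A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincar\'e inequality,'' \emph{IEEE Transactions on Information Theory}, vol.~63, no.~12, 2017. arXiv:1509.01380.

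\bibitem{bustin}
R.~Bustin and S.~Shamai (Shitz), ``MMSE of `bad' codes,'' \emph{IEEE Transactions on Information Theory}, vol.~59, no.~2, 2013. arXiv:1106.1017.

\bibitem{gengnair}
Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Transactions on Information Theory}, vol.~60, no.~4, 2014.

\bibitem{reeves}
G.~Reeves and H.~D.~Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Transactions on Information Theory}, vol.~70, no.~2, 2024.

\bibitem{shannon}
C.~E.~Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell System Technical Journal}, vol.~38, no.~3, pp.~611--656, 1959.

\bibitem{sakrison}
D.~J.~Sakrison, ``A geometric treatment of the source encoding of a Gaussian random variable,'' \emph{IEEE Transactions on Information Theory}, vol.~14, no.~3, pp.~481--486, 1968.

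\bibitem{blm}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{gsv}
D.~Guo, S.~Shamai (Shitz), and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Transactions on Information Theory}, vol.~51, no.~4, pp.~1261--1282, 2005.

\end{thebibliography}
\end{document}
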